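\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\title{On the closedness of cycle spaces of flag domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\def\cl{\operatorname{cl}}
\def\Ad{\operatorname{Ad}}
\def\ad{\operatorname{ad}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Hong and Huckleberry states that the group theoretical cycle
space $\mathcal M_D$ of a flag domain $D$ is closed in the full cycle space
$\mathcal C_q(D)$. A short proof is given here, using only Chow forms and
standard structure theory of semisimple groups. The Iwasawa decomposition
provides a Chow coordinate without zeros on $\mathcal C_q(D)$, and the winding
numbers of this coordinate prevent the base cycle from degenerating inside
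$D$. The classification of the spaces $\mathcal M_D$ is not needed, and
Hermitian and non-Hermitian groups are treated together.
\end{abstract}

\section{Background and notation}\label{background}

Let $G_0$ be a connected noncompact simple Lie group of adjoint type, $G$ its
complexification, and $D$ an open $G_0$-orbit in a flag manifold $Z=G/Q$. Fix a
maximal compact subgroup $K_0\subset G_0$ with complexification $K\subset G$.
Exactly one $K_0$-orbit in $D$ is a complex submanifold (\cite{W}). This is the
\emph{base cycle} $C_0$, and $q$ denotes its complex dimension.

Write $\mathcal C_q(Z)$ for the space of effective $q$-dimensional cycles in
$Z$ and $|C|$ for the support of a cycle $C$. The \emph{full cycle space}
$\mathcal C_q(D)$ is the connected component of $C_0$ in
$\{C\in\mathcal C_q(Z):|C|\subset D\}$. It is $G_0$-invariant because $G_0$ is
connected. With $\mathcal M_Z:=G(C_0)$, the \emph{group theoretical cycle space}
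$\mathcal M_D$ of \cite{WeW} is the connected component of $C_0$ in
$\mathcal M_Z\cap\mathcal C_q(D)$.

\medskip
Let $\mathfrak g_0=\mathfrak k_0\oplus\mathfrak p_0$ be the Cartan
decomposition, $\mathfrak g=\mathfrak k\oplus\mathfrak p$ its complexification,
and $G_u\subset G$ the compact real form with Lie algebra
$\mathfrak g_u=\mathfrak k_0\oplus i\mathfrak p_0$. Choose a maximal abelian
subspace $\mathfrak a_0\subset\mathfrak p_0$ and put $A_0=\exp\mathfrak a_0$.
We need the following standard facts.
\begin{enumerate}
\item[(a)] The representation of $K_0$ on $\mathfrak p_0$ is orthogonal,
irreducible and nontrivial, and that of $\mathfrak k$ on $\mathfrak p$ is
faithful. Every $K_0$-orbit in $\mathfrak p_0$ meets $\mathfrak a_0$. The Weyl
group $N_{K_0}(\mathfrak a_0)/Z_{K_0}(\mathfrak a_0)$ is finite and fixes no
nonzero vector of $\mathfrak a_0$ (see \cite{He}).
\item[(b)] There is an Iwasawa decomposition $G_0=N_0A_0K_0$ for each choice of
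positive restricted roots, and there is the polar decomposition $G=G_uA_0K$
(\cite[\S7.1]{Sch}).
\item[(c)] Every parabolic subalgebra of $\mathfrak g$ contains a Cartan
subalgebra of $\mathfrak g_0$ (\cite[\S2]{W}). Every Cartan subalgebra of
$\mathfrak g_0$ is $G_0$-conjugate to one of the form
$\mathfrak t_0\oplus\mathfrak v_0$ with $\mathfrak t_0\subset\mathfrak k_0$ and
$\mathfrak v_0\subset\mathfrak p_0$ (\cite[Chapter VI]{Kn}).
\end{enumerate}

Embed $Z$ equivariantly in the projective space of a $G$-module and let $d$ be
the degree of $C_0$. The cycles of degree $d$ form an open and closed subset of
$\mathcal C_q(Z)$. The Chow form maps this subset homeomorphically and
$G$-equivariantly onto a closed algebraic subset of $\mathbb P(V)$, where $V$ is
a finite-dimensional rational $G$-module, and $|C|$ depends continuously on $C$
in the Hausdorff metric (see \cite{B} and \cite[Chapter 4]{GKZ}). We write
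$C=[s]$ if $s\in V$ is a Chow form of $C$. Being a component of an open subset
of an algebraic set, $\mathcal C_q(D)$ is path connected.

Give $V$ a $G_u$-invariant Hermitian product, so that the elements of
$i\mathfrak g_u=i\mathfrak k_0\oplus\mathfrak p_0$ act as self-adjoint
operators. Let $C_0=[s_0]$ with $\|s_0\|=1$, and let
\[
s_0=\sum_{\mu\in\Lambda}v_\mu,\qquad \Lambda\subset\mathfrak a_0^*,
\]
be its decomposition into nonzero $\mathfrak a_0$-weight vectors. Put
\[
\chi(X):=\langle Xs_0,s_0\rangle\qquad (X\in\mathfrak g).
\]
Since $K_0$ fixes $[s_0]$, so does $K$, and $Xs_0=\chi(X)s_0$ for
$X\in\mathfrak k$. Moreover the linear form $\chi$ is $K_0$-invariant, so it
vanishes on $\mathfrak p_0$ by (a).

\section{The main result}\label{main section}

The purpose of this note is to give a simple proof of the following theorem of
Hong and Huckleberry (\cite[Theorem 2.1]{HH}).

\begin{theorem}\label{main}
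For every flag domain $D$, the space $\mathcal M_D$ is a closed subset of
$\mathcal C_q(D)$.
\end{theorem}

In \cite{HH} the full cycle space is formed inside the irreducible component of
$\mathcal C_q(Z)$ through $C_0$. That space lies between $\mathcal M_D$ and our
$\mathcal C_q(D)$, so the statement above includes theirs.

The original proof, the only one of which we are aware, rests on the
classification of cycle spaces (\cite{HW,FH}, see also \cite{FHW}). Unless
$\mathcal M_Z$ is compact, this identifies $\mathcal M_D$ with the
Akhiezer--Gindikin domain in $G/K$ and covers its boundary by Schubert incidence
hypersurfaces. Hong and Huckleberry then analyze the closure of that domain in
an arbitrary equivariant compactification of $G/K$. They use a product of
compact Hermitian symmetric spaces if $G_0$ is of Hermitian type and the
De Concini--Procesi compactification otherwise, and they transfer the outcome
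along birational maps. We neither use nor reprove these intermediate results.

\medskip
Our argument is modeled on the following example. For $n\ge3$ the base cycle of
$D=\mathbb P_{n-1}(\mathbb C)\setminus\mathbb P_{n-1}(\mathbb R)$ is the quadric
$\sum z_j^2=0$. Take a degenerate quadratic form with no real zeros, and
restrict it to the real plane spanned by the real and imaginary parts of a
vector in its kernel. There it is the square of a linear form, so it has winding
number $\pm2$ on the unit circle. Hence it cannot be joined to $\sum z_j^2$
through forms with no real zeros. (Topological arguments for such forms are
classical; compare \cite{C}.)

To formulate the general argument, call $X\in i\mathfrak g_u$ \emph{adapted} if
\[
X=\eta+\zeta\quad\text{with}\quad \eta\in i\mathfrak k_0,\quad
\zeta\in\mathfrak p_0,\quad [\eta,\zeta]=0 .
\]
The main step, carried out in \S\ref{inside}, shows that the weight of an
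adapted element at a fixed point in $\mathcal C_q(D)$ can be read off from the
base cycle.

\begin{theorem}\label{weights}
If $[s]\in\mathcal C_q(D)$, $X$ is adapted and $Xs=ms$, then $m=\chi(X)$.
\end{theorem}

At a degenerate cycle, on the other hand, some weight is as large as possible.
Let $W\subset V$ be the linear span of $G(s_0)$. For $X\in i\mathfrak g_u$ let
$W^X$ be the eigenspace for the largest eigenvalue of $X$ on $W$. Denote by
$\mathfrak g_{>0}(X)$, $\mathfrak g_{\ge0}(X)$ and $\mathfrak g_{\le0}(X)$ the
sums of the eigenspaces of $\ad X$ with eigenvalues of the indicated sign. Then
$W^X$ is annihilated by $\mathfrak g_{>0}(X)$ and preserved by the parabolic
subalgebra $\mathfrak g_{\ge0}(X)$. The following is proved in
\S\ref{boundary section}.

\begin{proposition}\label{boundary}
Every $G_0$-orbit in $\cl(\mathcal M_Z)\setminus\mathcal M_Z$ contains a point
$[s]$ such that $s\in W^X$ for some adapted $X\ne0$.
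\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Connected components are closed, so it suffices to show that
$\mathcal M_Z\cap\mathcal C_q(D)$ is closed in $\mathcal C_q(D)$. Suppose not.
Then $\mathcal C_q(D)$ meets $\cl(\mathcal M_Z)\setminus\mathcal M_Z$, and in
particular $\mathcal M_Z$ is not compact.

It follows that the Lie algebra
$\mathfrak j=\mathfrak k\oplus(\mathfrak j\cap\mathfrak p)$ of the
$G$-stabilizer of $C_0$ equals $\mathfrak k$. Indeed, otherwise the real parts
of the elements of the complex space $\mathfrak j\cap\mathfrak p$ form a nonzero
$K_0$-invariant subspace of $\mathfrak p_0$, which is all of $\mathfrak p_0$ by
(a). Then $\mathfrak g_u+\mathfrak j=\mathfrak g$, so the compact orbit
$G_u(C_0)$ is open in the connected manifold $\mathcal M_Z$ and hence equal to
it.

Since $\mathcal C_q(D)$ is $G_0$-invariant, Proposition \ref{boundary} gives
$[s]\in\mathcal C_q(D)$ and an adapted $X\neq0$ with $s\in W^X$. By Theorem
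\ref{weights} the largest eigenvalue of the self-adjoint operator $X$ on $W$ is
$\langle Xs_0,s_0\rangle$. As $s_0$ is a unit vector of $W$, this forces
$s_0\in W^X$. Therefore $X$ and $\mathfrak g_{>0}(X)$ lie in
$\mathfrak j=\mathfrak k$. Thus $\ad X$ preserves $\mathfrak p$ and has no
positive eigenvalue there. But on $\mathfrak p$ it is diagonalizable with real
eigenvalues, and it has trace zero because $K_0$ acts orthogonally on
$\mathfrak p_0$. Hence $[X,\mathfrak p]=0$, and (a) gives the contradiction
$X=0$.
\end{proof}

Several ingredients have antecedents. The equality $D=N_0A_0|C_0|$, on which
\S\ref{inside} is based, also underlies the Schubert slice method of
Huckleberry and Wolf (\cite{HW}). Eigensections without zeros on the full cycle
space were constructed from incidence divisors in \cite[\S2]{H}, in order to
prove its hyperbolicity. Here we get one by degenerating Chow forms along a
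one-parameter group. This device and the comparison of weights with the moment
map value $\chi$ come from geometric invariant theory (\cite{MFK,KN}).
Proposition \ref{boundary} combines (c) with a description of boundary points
which is familiar from compactifications of symmetric spaces (\cite{Sa,DeCP}).

\section{Cycles in the domain}\label{inside}

\subsection{Contracting the cycle space}

Choose a regular element $\xi\in\mathfrak a_0$ on which the weights in $\Lambda$
take distinct values, and let $\lambda\in\Lambda$ be the one with the largest
value. Put $a_t:=\exp(t\xi)$. As $t\to+\infty$, the cycles $a_tC_0$ converge to
the $A_0$-fixed cycle $C_\infty:=[v_\lambda]$.

\begin{lemma}\label{contraction}
For every $C\in\mathcal C_q(D)$ we have $a_tC\to C_\infty$ as $t\to+\infty$.
\end{lemma}

\begin{proof}
Let $N_0$ correspond to the restricted roots which are negative on $\xi$. Then
$a_tna_t^{-1}\to e$ uniformly for $n$ in compact subsets of $N_0$.

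Let $\Gamma\subset\mathcal C_q(D)$ be the image of a path from $C_0$ to $C$. The
union $L$ of the supports of the cycles in $\Gamma$ is a compact subset of $D$.
For $z_0\in|C_0|$ the orbit map $G_0=N_0A_0K_0\to D$, $g\mapsto gz_0$, is open
and surjective. Hence $L\subset N'A'|C_0|$ for some compact sets $N'\subset N_0$
and $A'\subset A_0$, and
\[
a_tL\subset(a_tN'a_t^{-1})\,A'\,|a_tC_0| .
\]
As $t\to+\infty$, the first factor shrinks to $\{e\}$ and the last converges to
$|C_\infty|$. So the sets $a_tL$ accumulate only in $A'|C_\infty|=|C_\infty|$.
Consequently the sets $a_t\Gamma$ accumulate only in the set $F$ of $q$-cycles
of degree $d$ with support in $|C_\infty|$. This set is finite, since its
members are nonnegative integral combinations, of degree $d$, of the irreducible
components of $|C_\infty|$.

Surround the points of $F$ by disjoint, arbitrarily small open balls in
$\mathbb P(V)$. By compactness, $a_t\Gamma$ lies in their union for all large
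$t$. It is connected and contains $a_tC_0$, so for all large $t$ it lies in the
ball about $C_\infty$.
\end{proof}

Now choose a linear form $\ell$ on $V$ with $\ell(v_\lambda)\ne0$ which vanishes
on all $\mathfrak a_0$-weight spaces of weight different from $\lambda$. Then
\begin{equation}\label{eigen}
\ell(Hv)=\lambda(H)\,\ell(v)\qquad(H\in\mathfrak a_0,\ v\in V).
\end{equation}
The hyperplane $\{\ell=0\}\subset\mathbb P(V)$ is closed and $A_0$-invariant,
and it does not contain $C_\infty$. Lemma \ref{contraction} therefore gives
\begin{equation}\label{nonzero}
\ell(s)\ne0\qquad\text{for all }[s]\in\mathcal C_q(D).
\end{equation}

\subsection{Winding numbers}

\begin{proof}[Proof of Theorem \ref{weights}]
By \eqref{nonzero} and the $K_0$-invariance of $\mathcal C_q(D)$,
\[
f(k):=\frac{\ell(ks)}{\ell(ks_0)}
\]
defines a continuous map $f:K_0\to\mathbb C^*$. A path from $[s]$ to $[s_0]$ in
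$\mathcal C_q(D)$, lifted to $V\setminus\{0\}$, gives a homotopy from $f$ to a
constant map. Thus $f=e^\varphi$ for a continuous function
$\varphi:K_0\to\mathbb C$, which is bounded because $K_0$ is compact.

Write $X=\eta+\zeta$ as in the definition of an adapted element, and take any
$k\in K_0$ with $H:=\Ad(k)\zeta\in\mathfrak a_0$. For real $t$ we have
$\exp(it\eta)\in K_0$ and, since $\eta$ and $\zeta$ commute,
\[
k\exp(it\eta)s=k\exp(-it\zeta)\exp(itX)s=e^{itm}\exp(-itH)ks .
\]
Also $k\exp(it\eta)s_0=e^{it\chi(X)}ks_0$, because $\chi(\eta)=\chi(X)$. From
\eqref{eigen} and the continuity of $\varphi$ we obtain
\[
\varphi(k\exp(it\eta))=\varphi(k)+it\bigl(m-\chi(X)-\lambda(H)\bigr)
\qquad(t\in\mathbb R).
\]
Since $\varphi$ is bounded, $m-\chi(X)=\lambda(H)$. We may multiply $k$ on the
left by any element of $N_{K_0}(\mathfrak a_0)$, so $m-\chi(X)=\lambda(wH)$ for
every $w$ in the Weyl group. By (a) we have $\sum_w wH=0$, and summing over $w$
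gives $m=\chi(X)$.
\end{proof}

\section{Cycles on the boundary of the orbit}\label{boundary section}

\begin{proof}[Proof of Proposition \ref{boundary}]
Let $[s]\in\cl(\mathcal M_Z)\setminus\mathcal M_Z$, and note that $s\in W$. By
(b),
\[
[s]=\lim_{j\to\infty} u_j\exp(H_j)[s_0]\qquad\text{with }u_j\in G_u,\
H_j\in\mathfrak a_0 .
\]
Since $[s]\notin\mathcal M_Z$, no subsequence of $(H_j)$ is bounded. We may
assume that $u_j\to u$ and $H_j/\|H_j\|\to H\neq0$. Choose $\nu\in\Lambda$ for
which $m:=\nu(H)$ is maximal. If $\mu(H)<m$, then
$e^{\mu(H_j)-\nu(H_j)}\to0$, so the component of weight $\mu$ disappears in the
limit
\[
[u^{-1}s]=\lim_{j\to\infty}
\Bigl[\sum_{\mu\in\Lambda}e^{\mu(H_j)}v_\mu\Bigr].
\]
Thus $u^{-1}s$ is an eigenvector of $H$ with eigenvalue $m$.

This is the largest eigenvalue of $H$ on $W$. To see this, let
$V_{\le m}\subset V$ be the sum of the eigenspaces of $H$ with eigenvalues at
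most $m$. It contains $K(s_0)\subset\mathbb Cs_0$ and is preserved by
$\mathfrak g_{\le0}(H)$. This subalgebra contains the Lie algebra of $N_0A_0$
for a suitable choice of $N_0$, so
$\mathfrak g_{\le0}(H)+\mathfrak k=\mathfrak g$. Hence $gs_0\in V_{\le m}$ for
all $g\in G$ near $e$, and by the identity theorem for all $g\in G$. So
$W\subset V_{\le m}$, as claimed. Consequently $s\in W^Y$, where
$Y:=\Ad(u)H\in i\mathfrak g_u$.

It remains to replace $Y$ by an adapted element. The parabolic subgroup $P$ with
Lie algebra $\mathfrak g_{\ge0}(Y)$ preserves $W^Y$, and by (c) its Lie algebra
contains a Cartan subalgebra $\mathfrak h_0$ of $\mathfrak g_0$. Since $Y$ is
semisimple and the maximal tori of $P$ are conjugate in $P$, there is $p\in P$
with $\Ad(p)Y\in\mathfrak h_0\oplus i\mathfrak h_0$. Choose $g\in G_0$ with
$\Ad(g)\mathfrak h_0=\mathfrak t_0\oplus\mathfrak v_0$ as in (c), and put
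$X:=\Ad(gp)Y\ne0$. Then $X$ lies in the complexification of
$\mathfrak t_0\oplus\mathfrak v_0$, and $\ad X$ has real eigenvalues. Therefore
$X\in i\mathfrak t_0\oplus\mathfrak v_0$, so $X$ is adapted. Finally
\[
gs\in gW^Y=gpW^Y=W^X ,
\]
and $[gs]$ is the required point of the $G_0$-orbit of $[s]$.
\end{proof}

\end{document}
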